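\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\convp}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\convd}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\prox}{\mathsf{prox}}
\DeclareMathOperator{\spn}{span}

\title{The Asymptotic Distribution of the MLE in High-Dimensional
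Logistic Models: A Proof by Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhao, Sur and Cand\`es on the
asymptotic normality of the logistic maximum likelihood estimate (MLE), for
Gaussian covariates with any covariance and a dimension $p$ proportional to
the sample size $n$. From the fitted values and the residuals we build a vector
in $\R^n$ whose law, in finite samples, is at most $5\sqrt p$ times the
standard Gaussian law. Written in terms of this vector, the score equations
yield an exact sample version of the three equations that define the asymptotic
bias and variance. The theorem then follows from Chebyshev's inequality and
rotational invariance. The argument needs no message passing, leave-one-out
analysis, Gaussian comparison inequality or random matrix theory. It also
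shows that the three equations have a unique solution.
\end{abstract}

\section{Introduction}

Tests and confidence intervals in logistic regression are usually read off from
the large-sample law of the MLE. When the number $p$ of covariates is fixed and
the sample size $n$ grows, this law is normal, centered at the true
coefficients, with the inverse Fisher information as covariance
\cite[Chapter~5]{vdv}. The approximation fails once $p$ is a fixed fraction of
$n$. The law that replaces it is easy to state, but its known derivations are
long. Our purpose is to give a short one.

\subsection{High-dimensional maximum-likelihood theory}

Suppose that the covariates are Gaussian, that $p/n\to\kappa>0$, and that the
variance of the log-odds tends to $\gamma^2$. The following is known.
\begin{enumerate}
\item The MLE exists with probability tending to one if $\kappa$ is below an
explicit threshold $h(\gamma)$, and with probability tending to zero if
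$\kappa$ is above it \cite{cs20}.
\item With independent covariates, the MLE inflates the coefficients by a
factor $\alpha_\star$ and has a noise level $\sigma_\star$. These constants
come from a system of three nonlinear equations \cite{sc19}. Koriyama and
Bellec \cite{kb25} later proved that the system is solvable whenever
$\kappa<h(\gamma)$.
\item With any covariance, Zhao, Sur and Cand\`es \cite[Theorem~3.1]{zsc}
showed that
\begin{equation}\label{eq:intro}
\sqrt n\,\tau_j(\hat\beta_j-\alpha_\star\beta_j)/\sigma_\star\convd\N(0,1)
\end{equation}
when $\sqrt n\,\tau_j\beta_j=O(1)$, where $\tau_j^2$ is the variance of the
$j$th covariate given the rest. They also treated linear combinations and
finite sets of coordinates.
\end{enumerate}
The proof of \eqref{eq:intro} has an easy part and a hard part. The easy part
uses rotational invariance to reduce the problem to two scalars: the component
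$\hat a$ of the whitened MLE along the signal, and the length $\hat s$ of what
remains. The hard part is to find the limits of these scalars. For this,
\cite{zsc} relies on the approximate message passing (AMP) analysis of
\cite{sc19}.

\subsection{This paper}

We prove both parts from scratch (Theorem~\ref{thm:main}). The hard part rests
on one inequality. Remove the signal component from the vector of fitted values,
divide by $\hat s$, and add the vector of residuals rescaled to length
$\sqrt{p-2}$. Call the result $\hat g\in\R^n$. We show that
\begin{equation}\label{eq:glimpse}
\PP(\text{the MLE exists and }\hat g\in A)\le 5\sqrt p\;\PP\big(\N(0,I_n)\in A\big)
\end{equation}
for every open set $A$, even conditionally on the labels and the true
log-odds.

An average over a true Gaussian sample deviates from its mean with probability
$O(1/n)$, so the factor $5\sqrt p$ is harmless and the coordinates of $\hat g$
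obey the Gaussian law of large numbers. Moreover, $\hat a$, $\hat s$ and a third
scalar $\hat\lambda$ solve exactly the system of \cite{sc19} with expectations
replaced by averages over these coordinates. What is left is the consistency of
a three-dimensional estimating equation.

From the high-dimensional literature we take only the threshold of
\cite{cs20}, which defines the region in which the theorem is asserted.

\subsection{Technical contributions}

Our contribution is \eqref{eq:glimpse} and its proof. We count the critical
points of the likelihood by a Kac--Rice argument, which produces an expected
determinant. That determinant is never evaluated. The Cauchy--Binet formula
bounds it by the Jacobian of an injective map, and it disappears when we change
variables.

This removes the main technical steps of each earlier route. The AMP route
\cite{sc19} needs state evolution, together with a proof that the iterates
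approach the MLE. The convex Gaussian min--max theorem \cite{tah18}, applied to
logistic regression in \cite{sah19}, compares optimal values. One must then
restrict to compact sets, reduce an auxiliary min--max problem to a scalar one,
and turn gaps between values into statements about optimizers; Sterzinger
\cite{st26} carries this out in full for a penalized estimator. As noted in
\cite{kb25}, the analyses in \cite{sc19,sah19} also assume that the system has a
solution. That fact is proved in \cite{kb25} through an optimization problem in
Hilbert space. Here it is a by-product.

The closest work in method is that of Asgari, Montanari and Saeed
\cite{ams25}, which follows \cite{mbb20}. In a far more general setting, they
show that the Kac--Rice formula gives sharp asymptotics for convex losses. They
compute the determinant from the limiting spectrum of the Hessian and then
optimize a rate function over probability measures. We need neither step.

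Several other ideas are borrowed. The reduction to two scalars and the final
deduction of normality are those of \cite{zsc}, and conditioning on the signal
direction appears in \cite{cs20,sah19}. The approximate normality of fitted
values corrected by a multiple of the residuals goes back to \cite{ek13}; see
\cite{be22} for single-index models. Finally, the same symmetric functions of
curvatures govern both the random sections and the parallel sets of a convex
cone. This classical fact lies behind the kinematic and Steiner formulas
\cite{almt14,mt14}, and it suggested our change of variables.

\section{A finite-sample Gaussian bound}\label{sec:finite}

Put $\rho(t)=\log(1+e^t)$, so that $0<\rho'<1$ and $0<\rho''\le 1/4$. We observe
i.i.d.\ pairs $(x_i,y_i)_{i\le n}$ with
\[
x_i\sim\N(0,\Sigma),\qquad y_i\in\{-1,1\},\qquad
\PP(y_i=1\mid x_i)=\rho'(x_i^\top\beta),
\]
where $\Sigma\in\R^{p\times p}$ is positive definite. The MLE $\hat\beta$
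minimizes $b\mapsto\sum_i\rho(-y_ix_i^\top b)$. Let $\cE$ be the event that it
exists; outside $\cE$, set all hatted quantities to zero. Throughout,
$3\le p\le n$ and
\[
k=p-2,\qquad F(z)=\sum_{i=1}^n\rho(z_i).
\]
We write $|\cdot|$ for the Euclidean norm and $\phi$ for the standard normal
density in any dimension.

\subsection{From correlated covariates to two scalars}

Let $\theta=\Sigma^{1/2}\beta$ and $\hat\theta=\Sigma^{1/2}\hat\beta$. Write
$\theta=\gamma_ne$ with $\gamma_n\ge0$ and $|e|=1$, and let the columns of $V$ be
an orthonormal basis of $e^\perp$. If $X$ is the matrix with rows
$-y_ix_i^\top\Sigma^{-1/2}$, put
\[
w=Xe\in\R^n,\qquad G=XV\in\R^{n\times(k+1)}.
\]
On $\cE$ we have $\hat\theta=\hat ae+V\hat b$, where $(\hat a,\hat b)$ minimizes
$F(aw+Gb)$. Let $\hat s=|\hat b|$. The following facts are known
\cite{cs20,zsc}.

\begin{prop}\label{prop:reduce}
The entries of $w$ are i.i.d.\ with density $2\rho'(-\gamma_nt)\phi(t)$, and $G$
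is a standard Gaussian matrix independent of $w$. If $\zeta\sim\N(0,I_p)$ is
independent of the data and $P=I-ee^\top$, then
\begin{equation}\label{eq:rep}
\hat\theta\eqd\hat a\,e+\hat s\,P\zeta/|P\zeta|.
\end{equation}
\end{prop}

\begin{proof}
The label $y_i$ depends on the standard normal vector $\Sigma^{-1/2}x_i$ only
through its component along $e$. The other components are therefore independent
of $(w_i,y_i)$, and they remain standard normal after multiplication by $-y_i$.
Each of the two values of $y_i$ contributes $\rho'(-\gamma_nt)\phi(t)$ to the
density of $w_i$. For an orthogonal matrix $R$, replacing $G$ by $GR$ preserves
the law of $(w,G)$, leaves $\cE,\hat a,\hat s$ unchanged, and turns $\hat b$ into
$R^\top\hat b$. This gives \eqref{eq:rep}.
\end{proof}

Almost surely $[w,G]$ has full column rank, so the minimizer is unique when it
exists. Also $\hat s>0$ almost surely on $\cE$. Indeed, if $\hat b=0$ then
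$\hat a$ minimizes $F(aw)$, and $G^\top$ annihilates the nonzero vector
$\nabla F(\hat aw)$, which is determined by $w$. This has probability zero.

\subsection{A monotonicity lemma}

The next lemma is used twice: for the injectivity of our change of variables,
and for the uniqueness of the limit.

\begin{lemma}\label{lem:mono}
Let $\mu$ be a finite measure, let $W,Z\in L^2(\mu)$, and let $t>0$. At most one
$U\in L^2(\mu)$ satisfies, for some $a\in\R$ and $s>0$,
\begin{equation}\label{eq:mono}
U=\rho'\big(aW+s(Z-tU/\|U\|)\big),\qquad \langle U,W\rangle=0,\qquad
\langle U,Z\rangle=t\|U\|.
\end{equation}
\end{lemma}

\begin{proof}
For two solutions $j=1,2$, put $\nu_j=U_j/\|U_j\|$, $g_j=Z-t\nu_j$ and
$z_j=a_jW+s_jg_j$. Then $U_j$ is orthogonal to $W$ and $g_j$, and
$\langle\nu_1,g_2\rangle=\langle\nu_2,g_1\rangle=t(1-\langle\nu_1,\nu_2\rangle)\ge0$.
Hence
\[
\langle\rho'(z_1)-\rho'(z_2),\,z_1-z_2\rangle
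=-s_2\langle U_1,g_2\rangle-s_1\langle U_2,g_1\rangle\le0 .
\]
Since $\rho'$ is strictly increasing, $z_1=z_2$ and so $U_1=U_2$.
\end{proof}

\subsection{The corrected fitted values}

On $\cE$, define
\begin{equation}\label{eq:ghat}
\hat z=\hat aw+G\hat b,\qquad \hat\psi=\nabla F(\hat z),\qquad
\hat g=\frac{G\hat b}{\hat s}+\sqrt k\,\frac{\hat\psi}{|\hat\psi|}.
\end{equation}
Up to the signs $-y_i$, the entries of $\hat z$ are the fitted log-odds and those
of $\hat\psi$ are the residuals. The score equations say that $w^\top\hat\psi=0$
and $G^\top\hat\psi=0$.

\begin{theorem}\label{thm:bound}
Condition on $w\ne0$. For every open set $A\subset\R^n$,
\[
\PP(\cE,\ \hat g\in A\mid w)\le5\sqrt k\int_A\phi(g)\,dg.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the problem with two columns.}
Let $\Omega$ be the set of $g\in\R^n\setminus\spn(w)$ for which
$(a,s)\mapsto F(aw+sg)$ attains its minimum over $\R^2$ at a point with $s>0$.
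Since $\nabla^2F\succ0$, the implicit function theorem shows that $\Omega$ is
open and that the minimizer $(a,s)$ is a smooth function of $g\in\Omega$. So are
\[
z=aw+sg,\qquad \psi=\nabla F(z),\qquad \nu=\psi/|\psi|,\qquad \Pi=I-\nu\nu^\top .
\]
By optimality, $\nu$ is orthogonal to $w$ and $g$. The Jacobian matrix of $\nu$
is $D\nu=\Pi\,D\psi/|\psi|$. Put $B=(D\nu)\Pi$, and note that $B=\Pi B\Pi$. We
claim that
\begin{equation}\label{eq:psd}
B=B^\top\succeq0,\qquad\text{and}\qquad
\xi^\top B\xi>0\ \text{ if }\xi\perp\nu,\ \xi\notin\spn(w,g).
\end{equation}
For $\xi\perp\nu$, let $\dot z\in s\xi+\spn(w,g)$ be the derivative of $z$ in the
direction $\xi$. The derivative of $\psi$ is $H\dot z$, where $H=\nabla^2F(z)$.
Differentiating $\psi^\top w=\psi^\top g=0$ and using $\psi^\top\xi=0$ shows that
$H\dot z$ is orthogonal to $w$ and $g$. Thus for $\xi_1,\xi_2\perp\nu$,
\[
\xi_1^\top B\xi_2=\frac{\xi_1^\top H\dot z_2}{|\psi|}
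=\frac{\dot z_1^\top H\dot z_2}{s|\psi|},
\]
which proves \eqref{eq:psd}. Now define
\[
\Lambda(g)=g+\sqrt k\,\nu(g),\qquad \Omega_A=\{g\in\Omega:\Lambda(g)\in A\}.
\]
On $\cE$, the point $\hat u=\hat b/\hat s$ of the unit sphere
$\Sph^k\subset\R^{k+1}$ satisfies $G\hat u\in\Omega$, $\psi(G\hat u)=\hat\psi$ and
$\Lambda(G\hat u)=\hat g$. So we must bound the probability that $\cE$ holds and
$G\hat u$ lies in the open set $\Omega_A$.

\medskip
\emph{Step 2: counting critical points.}
For $u\in\Sph^k$, let the $k$ columns of $R_u$ be an orthonormal basis of
$u^\perp$. When $Gu\in\Omega$, put
\[
Y(u)=G^\top\nu(Gu),\qquad J(u)=\det\big(R_u^\top G^\top B(Gu)\,GR_u\big).
\]
Then $Y(u)\perp u$, because $\nu(Gu)\perp Gu$. The function $J$ is nonnegative,
continuous, and independent of the choice of basis.

On $\cE$ the score equations give $Y(\hat u)=0$; that is, $\Pi G=G$ at $\hat u$.
The derivative of $Y$ at $\hat u$ therefore maps $\hat u^\perp$ to itself, with
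matrix $R_{\hat u}^\top G^\top BGR_{\hat u}$. This matrix is positive definite,
by \eqref{eq:psd} and the full rank of $[w,G]$. Let $v_\epsilon$ be the volume of
a ball of radius $\epsilon$ in $\R^k$. As $\epsilon\to0$, the points $u$ near
$\hat u$ with $|Y(u)|\le\epsilon$ fill an area $(1+o(1))\,v_\epsilon/J(\hat u)$.
Consequently
\begin{equation}\label{eq:count}
\ind{\cE,\ G\hat u\in\Omega_A}\le\liminf_{\epsilon\to0}\frac1{v_\epsilon}
\int_{\Sph^k}\ind{Gu\in\Omega_A}\,\ind{|Y(u)|\le\epsilon}\,J(u)\,du .
\end{equation}

Fix $u$. The vector $g=Gu$ and the $n\times k$ matrix $K=GR_u$ are independent
and standard Gaussian. Given $g\in\Omega$, the quantities $|Y(u)|=|K^\top\nu|$ and
$J(u)=\det(K^\top BK)$ are independent, since the second depends only on
$\Pi K$. As $K^\top\nu\sim\N(0,I_k)$,
\[
\PP\big(|Y(u)|\le\epsilon\mid g\big)\le(2\pi)^{-k/2}v_\epsilon .
\]
Next, diagonalize $B$, with eigenvalues $\mu_i\ge0$, and apply the Cauchy--Binet
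formula. The squared determinant of a $k\times k$ standard Gaussian matrix has
mean $k!$, so
\[
\E[J(u)\mid g]=k!\sum_{|I|=k}\ \prod_{i\in I}\mu_i
\le\frac{k!}{k^{k/2}}\prod_{i=1}^n(1+\sqrt k\,\mu_i)
=\frac{k!}{k^{k/2}}\det(I+\sqrt k\,B).
\]
Taking expectations in \eqref{eq:count}, with Fatou's lemma and Tonelli's
theorem, yields
\begin{equation}\label{eq:kr}
\PP(\cE,\ \hat g\in A\mid w)\le\frac{|\Sph^k|\,k!}{(2\pi k)^{k/2}}
\int_{\Omega_A}\det\big(I+\sqrt k\,B(g)\big)\,\phi(g)\,dg .
\end{equation}

\emph{Step 3: changing variables.}
The map $\Lambda$ has three properties.
\begin{itemize}
\item Its Jacobian is
$\det(I+\sqrt k\,\Pi D\nu)=\det(I+\sqrt k\,(D\nu)\Pi)=\det(I+\sqrt k\,B)>0$.
\item Since $\nu\perp g$, we have $|\Lambda(g)|^2=|g|^2+k$, and so
$\phi(g)=e^{k/2}\phi(\Lambda(g))$.
\item It is injective. Indeed, $U=\psi(g)$ solves \eqref{eq:mono} for counting
measure on $\{1,\dots,n\}$, with $W=w$, $Z=\Lambda(g)$ and $t=\sqrt k$. So
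$\Lambda(g)$ determines $\nu(g)$, and hence $g$.
\end{itemize}
The integral in \eqref{eq:kr} therefore equals
$e^{k/2}\int_{\Lambda(\Omega_A)}\phi\le e^{k/2}\int_A\phi$. Finally,
$|\Sph^k|=2\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$, and the duplication and Stirling
formulas give
\[
\frac{|\Sph^k|\,k!\,e^{k/2}}{(2\pi k)^{k/2}}
=2\,\Gamma\Big(\frac k2+1\Big)\Big(\frac{2e}k\Big)^{k/2}
\le2\sqrt{\pi k}\,e^{1/(6k)}\le5\sqrt k. \qedhere
\]
\end{proof}

\section{The asymptotic distribution of the MLE}\label{sec:asym}

From now on $\Sigma$ and $\beta$ may vary with $n$, subject only to
\begin{equation}\label{eq:regime}
p/n\to\kappa>0,\qquad \gamma_n^2=\beta^\top\Sigma\beta\to\gamma^2<\infty .
\end{equation}
Let $W$ have density $2\rho'(-\gamma t)\phi(t)$, let $Z\sim\N(0,1)$ be independent
of $W$, and write $\|\cdot\|$ for the $L^2$ norm of a random variable.

\subsection{The existence region and the three equations}

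The region in which the MLE exists asymptotically is
\begin{equation}\label{eq:region}
\kappa<h(\gamma):=\min_{t\in\R}\,\E(tW+Z)_+^2 .
\end{equation}
Precisely, under \eqref{eq:regime}, $\PP(\cE)\to1$ if $\kappa<h(\gamma)$ and
$\PP(\cE)\to0$ if $\kappa>h(\gamma)$ \cite[Section~2.3]{cs20}. We assume
\eqref{eq:region}, as does \cite{zsc}. Taking $t=0$ shows that $\kappa<1/2$, so
$3\le p\le n$ for large $n$.

Let $\prox_{\lambda\rho}(q)$ be the unique $z$ with $z+\lambda\rho'(z)=q$. The
system of \cite{sc19,zsc}, in the unknowns $\alpha\in\R$ and $\sigma,\lambda>0$, is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\kappa^2\sigma^2&=\E\big[2\rho'(Q_1)\,\big(\lambda\rho'(\prox_{\lambda\rho}(Q_2))\big)^2\big],\\
0&=\E\big[\rho'(Q_1)\,Q_1\,\lambda\rho'(\prox_{\lambda\rho}(Q_2))\big],\\
1-\kappa&=\E\Big[\frac{2\rho'(Q_1)}{1+\lambda\rho''(\prox_{\lambda\rho}(Q_2))}\Big],
\end{aligned}
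\right.
\end{equation}
where $Q_1=-\gamma Z_1$ and $Q_2=\alpha\gamma Z_1+\sqrt\kappa\,\sigma Z_2$ for
independent standard normals $Z_1,Z_2$.

We use an equivalent form. For $\vartheta=(a,s,\lambda)\in\R\times[0,\infty)^2$,
let $U=\rho'(\prox_{\lambda\rho}(aW+sZ))$. This is the unique root of
\begin{equation}\label{eq:U}
U=\rho'(aW+sZ-\lambda U).
\end{equation}
Define
\[
\Psi(\vartheta)=\Big(\E[UW],\ \ \E[UZ]-\sqrt\kappa\,\|U\|,\ \
\lambda\|U\|-s\sqrt\kappa\Big).
\]
Implicit differentiation in \eqref{eq:U} gives
$|\nabla_\vartheta U|\le1+|W|+|Z|$. In particular, $\Psi$ is continuous.

\begin{lemma}\label{lem:system}
The function $\Psi$ has at most one zero, and any zero has $s,\lambda>0$. If
$\gamma>0$, then $(\alpha,\sigma,\lambda)$ solves \eqref{eq:system} if and only if
$\Psi(\alpha\gamma,\sqrt\kappa\,\sigma,\lambda)=0$.
\end{lemma}

\begin{proof}
If $s=0$, then $U$ is a function of $W$ and $\E[UZ]=0<\sqrt\kappa\|U\|$. So a
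zero has $s>0$ and $\lambda=s\sqrt\kappa/\|U\|>0$. Then $U$ solves
\eqref{eq:mono} with $t=\sqrt\kappa$. Hence all zeros share the same $U$ and, by
\eqref{eq:U}, the same $aW+sZ-\lambda U$. The variables $W,Z,U$ are linearly
independent, because $U$ is positive and bounded while every nontrivial
combination of $W$ and $Z$ is unbounded. So the zero is unique.

The weight $2\rho'(Q_1)$ changes the law of $(Z_1,Z_2)$ into that of $(W,Z)$.
With $a=\alpha\gamma$ and $s=\sqrt\kappa\,\sigma$, the first two equations in
\eqref{eq:system} thus read $\lambda\|U\|=s\sqrt\kappa$ and $\E[UW]=0$. Gaussian
integration by parts gives $\E[UZ]=s\,\E[\rho''/(1+\lambda\rho'')]$, with $\rho''$
evaluated at $\prox_{\lambda\rho}(aW+sZ)$. So the third equation reads
$\E[UZ]=\kappa s/\lambda$. Given the first, this is
$\E[UZ]=\sqrt\kappa\,\|U\|$.
\end{proof}

\subsection{The limits of the two scalars}

Let $\E_n$ denote the average over $(W,Z)=(w_i,\hat g_i)$, $i\le n$, and write
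$\|v\|_n=|v|/\sqrt n$ for $v\in\R^n$. Define $\Psi_n$ as $\Psi$, with $\E_n$ in place
of $\E$ (also in the norm) and $\kappa_n=k/n$ in place of $\kappa$. On $\cE$, put
\[
\hat\lambda=\hat s\sqrt k/|\hat\psi|,\qquad \hat\vartheta=(\hat a,\hat s,\hat\lambda).
\]
By \eqref{eq:ghat}, $\hat z=\hat aw+\hat s\hat g-\hat\lambda\hat\psi$. So
$\hat\psi_i$ is the root of \eqref{eq:U} at $(w_i,\hat g_i)$ with parameter
$\hat\vartheta$. The score equations give $\hat\psi^\top w=0$ and
$\hat\psi^\top\hat g=\sqrt k\,|\hat\psi|$. Together with the definition of
$\hat\lambda$, this is the exact identity
\begin{equation}\label{eq:exact}
\Psi_n(\hat\vartheta)=0\qquad\text{on }\cE.
\end{equation}

\begin{lemma}\label{lem:limit}
Under \eqref{eq:regime} and \eqref{eq:region}, $\Psi$ has a zero
$\vartheta_\star=(a_\star,s_\star,\lambda_\star)$, and
$\hat\vartheta\convp\vartheta_\star$.
\end{lemma}

\begin{proof}
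\emph{Step 1: a law of large numbers.}
Let $f:\R^2\to\R$ be continuous with polynomial growth, and let
$g\sim\N(0,I_n)$ be independent of $w$. The pairs $(w_i,g_i)$ are i.i.d. Their
density is at most $2\phi$ and converges pointwise to that of $(W,Z)$. By
dominated convergence and Chebyshev's inequality, for each $\delta>0$,
\[
\PP\Big(\Big|\frac1n\sum_if(w_i,g_i)-\E f(W,Z)\Big|>\delta\Big)=O(1/n).
\]
Given $w$, this event is an open set of vectors $g$. Theorem~\ref{thm:bound}
therefore gives
\[
\PP\big(|\E_nf-\E f|>\delta\big)\le O(n^{-1/2})+\PP(\cE^c)\to0 .
\]
The functions $UW$, $UZ$, $U^2$ and $(aW+sZ)_+^2$ are Lipschitz in $\vartheta$ on
compact sets, with constants polynomial in $|W|$ and $|Z|$. By a finite net,
their averages converge in probability uniformly on compact sets. The same then
holds for $\Psi_n\to\Psi$.

\medskip
\emph{Step 2: $\hat\vartheta$ stays bounded.}
In this step $c,C,C'$ are positive constants, and each statement holds with
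probability tending to one. The continuous function
\[
(a,s)\mapsto\|(aW+sZ)_+\|-s\sqrt\kappa
\]
is positive on the half-circle $a^2+s^2=1$, $s\ge0$. For $s>0$ this is
\eqref{eq:region}, and for $s=0$ it holds because $W$ takes both signs. Put
$r=(\hat a^2+\hat s^2)^{1/2}$ and $q=\hat aw+\hat s\hat g$. Step~1 and homogeneity
give $\|q_+\|_n-\hat s\sqrt{\kappa_n}\ge cr$.

Since $q=\hat z+\hat\lambda\hat\psi$ and $\hat\lambda\hat\psi\ge0$, we have
$\hat z_+\le q_+\le\hat z_++\hat\lambda\hat\psi$ entrywise. As
$\|\hat\lambda\hat\psi\|_n=\hat s\sqrt{\kappa_n}$, it follows that
$\|\hat z_+\|_n\ge cr$. On the other hand,
$\sum_i(\hat z_i)_+\le F(\hat z)\le F(0)\le n$. By the Cauchy--Schwarz inequality,
\[
(cr)^4\le\|\hat z_+\|_n^4
\le\Big(\frac1n\sum_i(\hat z_i)_+\Big)\Big(\frac1n\sum_i(q_i)_+^3\Big)
\le r^3\,\E_n(W^2+Z^2)^{3/2}\le Cr^3 .
\]
So $r\le C/c^4$, and therefore
$\|\hat z\|_n\le\|q\|_n+\hat s\sqrt{\kappa_n}\le C'$. At least three quarters of
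the $\hat z_i$ are then at least $-2C'$. Hence
$\|\hat\psi\|_n\ge\rho'(-2C')/2$, which bounds
$\hat\lambda=\hat s\sqrt{\kappa_n}/\|\hat\psi\|_n$.

\medskip
\emph{Step 3: conclusion.}
With probability tending to one, $\hat\vartheta$ lies in a fixed compact set
$\mathcal K$. By \eqref{eq:exact} and Step~1, $\Psi(\hat\vartheta)\convp0$. The
continuous function $\Psi$ must therefore vanish somewhere in $\mathcal K$. By
Lemma~\ref{lem:system} it does so at a single point $\vartheta_\star$. So $|\Psi|$
is bounded away from zero on $\mathcal K$ outside any neighborhood of
$\vartheta_\star$, and $\hat\vartheta\convp\vartheta_\star$.
\end{proof}

\subsection{Finite-dimensional marginals}

Let $\Theta=\Sigma^{-1}$. For a unit vector $v$, let
$\tau(v)=(v^\top\Theta v)^{-1/2}$; this is the standard deviation of $v^\top x_i$
given the projection of $x_i$ on $v^\perp$. For the $j$th coordinate vector it
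equals $\tau_j$. We can now prove \cite[Theorem~3.1]{zsc}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:regime} and \eqref{eq:region}, with $\gamma>0$. Then
\eqref{eq:system} has a unique solution
$(\alpha_\star,\sigma_\star,\lambda_\star)$, and the following hold.
\begin{enumerate}
\item[(i)] If $v=v(n)$ are deterministic unit vectors with
$\sqrt n\,\tau(v)\,v^\top\beta=O(1)$, then
\[
\frac{\sqrt n\,v^\top(\hat\beta-\alpha_\star\beta)}{\sigma_\star/\tau(v)}\convd\N(0,1).
\]
In particular, \eqref{eq:intro} holds whenever $\sqrt n\,\tau_j\beta_j=O(1)$.
\item[(ii)] If $\cS\subset\{1,\dots,p\}$ has fixed size and
$\sqrt n\,(\beta_\cS^\top\Theta_\cS^{-1}\beta_\cS)^{1/2}=O(1)$, where $\Theta_\cS$ is
the principal submatrix of $\Theta$ indexed by $\cS$, then
\[
\frac{\sqrt n\,\Theta_\cS^{-1/2}(\hat\beta_\cS-\alpha_\star\beta_\cS)}{\sigma_\star}
\convd\N(0,I_{|\cS|}).
\]
\end{enumerate}
\end{theorem}

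\begin{proof}
By Lemmas~\ref{lem:system} and~\ref{lem:limit}, the system has a unique solution,
with $\alpha_\star=a_\star/\gamma$ and $\sigma_\star=s_\star/\sqrt\kappa$. By
\eqref{eq:rep},
\begin{equation}\label{eq:final}
\frac{\sqrt n\,(\hat\theta-\alpha_\star\theta)}{\sigma_\star}\eqd c_n\zeta+d_ne,
\qquad c_n=\frac{\sqrt n\,\hat s}{\sigma_\star|P\zeta|},\quad
d_n=\frac{\sqrt n\,(\hat a-\alpha_\star\gamma_n)}{\sigma_\star}-c_ne^\top\zeta .
\end{equation}
Since $|P\zeta|^2/n\convp\kappa$, Lemma~\ref{lem:limit} gives $c_n\convp1$ and
$d_n=o_P(\sqrt n)$.

Let $M$ be a deterministic matrix with a fixed number $m$ of orthonormal rows and
$\sqrt n\,|M\theta|=O(1)$. Then $M\zeta\sim\N(0,I_m)$ and
$|Me|=|M\theta|/\gamma_n=O(n^{-1/2})$. Multiplying \eqref{eq:final} by $M$, we get
\[
\sqrt n\,M(\hat\theta-\alpha_\star\theta)/\sigma_\star\convd\N(0,I_m).
\]
For (i), take $M=\tau(v)\,v^\top\Sigma^{-1/2}$. For (ii), take $\Theta_\cS^{-1/2}$
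times the matrix formed by the rows of $\Sigma^{-1/2}$ indexed by $\cS$.
\end{proof}

\begin{remark}
When $\gamma=0$, the unknown $\alpha$ drops out of \eqref{eq:system}, so the
statement has a meaning only if $\sqrt n\,|M\theta|\to0$. The proof covers this
case too. Lemma~\ref{lem:limit} still applies, and $a_\star=0$ by uniqueness and
the symmetry of $W$. At $a=0$ the equation $\E[UW]=0$ is automatic, so again
$s_\star=\sqrt\kappa\,\sigma_\star$. Replacing $\theta$ by its projection on
$\ker M$ changes the law of the data by $o(1)$ in total variation, because the
Kullback--Leibler divergence is at most $n|M\theta|^2/8$. We may then take
$e\in\ker M$, and the term $d_nMe$ vanishes.
\end{remark}

\subsection{The empirical distribution of the coordinates}

The companion result \cite[Theorem~3.2]{zsc} also follows from \eqref{eq:final}.
Let $T_j$ be the left side of \eqref{eq:intro}.

\begin{corollary}
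In the setting of Theorem~\ref{thm:main}, suppose that the condition number of
$\Sigma$ stays bounded. Then
$p^{-1}\sum_j\ind{T_j\le t}\convp\PP(Z\le t)$ for each $t\in\R$.
\end{corollary}

\begin{proof}
The matrix $M=\operatorname{diag}(\tau_1,\dots,\tau_p)\Sigma^{-1/2}$ has rows of unit
length. Its operator norm is bounded, since $\tau_j^2\le\lambda_{\max}(\Sigma)$. By
\eqref{eq:final}, $(T_j)_{j\le p}$ is distributed as $M\zeta$ plus a vector of
length $o_P(\sqrt p)$. For Lipschitz $f$, the average
$p^{-1}\sum_jf((M\zeta)_j)$ has mean $\E f(Z)$, and its variance is $O(1/p)$ by the
Gaussian Poincar\'e inequality. So $p^{-1}\sum_jf(T_j)\convp\E f(Z)$. To conclude,
approximate the indicator from above and below by Lipschitz functions.
\end{proof}

\section{Discussion}

The three equations \eqref{eq:system} are the limit of identities that the MLE
satisfies exactly at every sample size. Dimension enters through a single fact:
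the correction in \eqref{eq:ghat} has length $\sqrt{p-2}$, and at this length the
Kac--Rice constant grows only like $\sqrt p$. Section~\ref{sec:finite} uses little
about the logistic loss, as the proof of Theorem~\ref{thm:bound} needs only
smoothness, $\rho''>0$ and $\rho'\ne0$. We have proved convergence of
$(\hat a,\hat s)$ in probability, which is all that the distributional results
require, whereas \cite[Lemma~3.1]{zsc} states almost sure convergence. We have not
treated the likelihood ratio statistic.

Three questions seem natural for this method: (a) whether the factor $\sqrt p$
can be removed, with a view to the weaker condition $\tau_j\beta_j=o(1)$ suggested
in \cite{zsc}; (b) whether carrying a second fixed column alongside $w$ settles
the conjecture of \cite{zsc} on models with an intercept; and (c) whether a
similar bound holds for penalized estimators.

\end{document}
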